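\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\p}{\partial}
\newcommand{\Db}{\mathbb D}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
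\newcommand{\tu}{\tilde u}
\newcommand{\tw}{\tilde w}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\ }

\begin{document}

\title[Sharp threshold for stochastic hydrostatic Euler equations]{The Sharp Sobolev Threshold for Stochastic Hydrostatic Euler Equations under the Local Rayleigh Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional hydrostatic Euler equations with multiplicative noise are locally well-posed, under the local Rayleigh condition, for vorticity in $H^s$ and every real $s>2$. Earlier results required $s\geq 6$ with noise and $s\geq 4$ without it. The pathwise solution depends continuously on the initial data, needs no moment assumption, and exists until its norm blows up or the Rayleigh condition degenerates. The range of $s$ is optimal: already without noise, a generic strictly convex profile with vorticity in $H^2$ admits no solution that keeps the Rayleigh condition for a positive time.
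\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the stochastic hydrostatic Euler system
\begin{equation}\label{HE}
\begin{gathered}
du+(u\p_xu+w\p_zu+\p_xp)\,dt=\sigma(u)\,dW,\\
\p_zp=0,\qquad \p_xu+\p_zw=0,\qquad u(0)=u_0,
\end{gathered}
\end{equation}
posed in $\Db=\Tb\times(0,1)$, $\Tb=\Rb/\mathbb Z$, with $w=0$ at $z=0,1$. The unknowns are the velocity $(u,w)$ and the pressure $p$, and the noise is of It\^o type. The vorticity $v=\p_zu$ is transported by $(u,w)$, and $w$ has one horizontal derivative less than $v$. This loss makes the problem ill-posed in Sobolev spaces in general. It can be compensated under the local Rayleigh condition
\begin{equation}\label{Ray}
\inf\p_zv=\inf\p_{zz}u>0 .
\end{equation}
Let $\Dc_s$ be the space of velocities with $v\in H^s(\Db)$, with norm $\|\cdot\|_s$, and let $\Oc_s$ be the subset on which \eqref{Ray} holds. This subset is open when $s>2$. We show that $s>2$ is also the exact range of local solvability in $\Oc_s$.

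\medskip
{\noindent\bf Main Results.} The notation and the hypotheses (N1)--(N3) on the noise are given in Section \ref{sec:prelim}, and maximal solutions are defined in Section \ref{sec:notion}. Hypotheses (N1) and (N2) say that $\sigma$ is Lipschitz on bounded sets, in $\Dc_s$ and in one weaker norm.

\begin{theorem}\label{thm:main}
Let $s>2$ be real, fix a stochastic basis and a cylindrical Wiener process $W$, and let $\sigma$ satisfy {\rm(N1)} and {\rm(N2)}. Let $u_0$ be any $\Fc_0$-measurable random variable with values in $\Oc_s$.
\begin{enumerate}
\item[(i)] System \eqref{HE} has a unique maximal pathwise solution $(u,\xi)$, and every local pathwise solution is a restriction of it. Almost surely $\xi>0$, $u\in C([0,\xi);\Oc_s)$, and
\begin{equation}\label{blowup}
\sup_{t<\xi}\Big(\|u(t)\|_s+\Big\|\frac1{\p_zv(t)}\Big\|_{L^\infty}\Big)=\infty\quad\text{on }\{\xi<\infty\}.
\end{equation}
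\item[(ii)] Let $u_{0,n}$ be data of the same kind, with maximal solutions $(u_n,\xi_n)$, and let $u_{0,n}\to u_0$ in $\Dc_s$ in probability. Then for all $T,\delta>0$,
\[
\Pb\Big(\xi_n>T,\ \xi>T,\ \sup_{[0,T]}\|u_n-u\|_s\le\delta\Big)\longrightarrow\Pb(\xi>T).
\]
\item[(iii)] If {\rm(N3)} also holds, then $\|u\|_s$ can be replaced in \eqref{blowup} by $|\int_\Db u|+\|v\|_{W^{1,\infty}}$. If $\sigma=0$, then $\sup_{t<\xi}\|\p_xv/\p_zv\|_{L^\infty}=\infty$ on $\{\xi<\infty\}$.
\end{enumerate}
\end{theorem}

For the converse, let $\mathcal X$ be the Banach space of those $u\in\Dc_2$ for which $\p_zv\in C(\overline\Db)$, with norm $\|u\|_2+\|\p_zv\|_{L^\infty}$. Let $\Oc\subset\mathcal X$ be the open set defined by \eqref{Ray}.

\begin{theorem}\label{thm:sharp}
Let $\sigma=0$. For every $u_0$ in a dense $G_\delta$ subset of $\Oc$ and every $T>0$, system \eqref{HE} has no solution with
\[
v\in L^\infty(0,T;H^1\cap L^\infty),\qquad \operatorname*{ess\,inf}_{(0,T)\times\Db}\p_zv>0 .
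\]
\end{theorem}

These data belong to $\Dc_s$ for every $s\le2$ and satisfy $\kappa\le\p_{zz}u_0\le1/\kappa$ for some $\kappa>0$. Hence Theorem \ref{thm:main} fails at $s=2$, and it still fails if the solution is only required to lie in $\Dc_s$ for some $1<s\leq2$.

\medskip
{\noindent\bf Related literature.}
Without noise, the equations are ill-posed in Sobolev spaces near certain shear flows \cite{Re,HN}, and they are locally well-posed for analytic data \cite{KTVZ}. Smooth solutions can blow up \cite{CINT,Wo}. Under \eqref{Ray}, Brenier \cite{Br99} constructed local solutions whose vorticity is constant on each wall, using the vorticity as a vertical coordinate. Masmoudi and Wong \cite{MW} removed the restriction at the walls and proved existence and uniqueness for $v\in H^s$, $s\ge4$; see also \cite{KMVW}. The hydrostatic limit under \eqref{Ray} is justified in \cite{Gr,Br03,MW}. Ca\~nulef-Aguilar \cite{Ca} showed that for a large class of $H^4$ data, either the norm blows up or \eqref{Ray} collapses in finite time.

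With noise, Hu and Lin \cite{HL0} obtained martingale solutions for analytic data. The work closest to ours is their paper \cite{HL}. It constructs a unique pathwise solution for integers $s\ge6$ and square integrable data with $2\kappa\le\p_{zz}u_0\le1/(2\kappa)$. That solution is continued until its norm blows up or $\|\p_{zz}u-\p_{zz}u_0\|_{L^\infty}$ reaches $\kappa/4$. Their hypotheses on the noise are compared with ours in Remark \ref{rmk:noise}. We know of no earlier result below $s=4$ for general data in $\Oc_s$, even when $\sigma=0$.

\medskip
{\noindent\bf Main contribution.}
1. We prove an $H^m$ estimate whose constant depends only on the Lipschitz norm of $u$ and $v$ and on $\min\p_zv$ (Proposition \ref{prop:energy}). The weighted energy of \cite{MW,HL} produces the term $\p_xw\,\p_x^{m-1}\p_zv$, and $H^s$ does not control $\|\p_xw\|_{L^\infty}$ when $s\le5/2$. We use instead the Sobolev norm of the inverse of $z\mapsto v(x,z)$. The coordinates are those of \cite{Br99}, and the final cancellation is that of \cite{MW}. They are linked by identity \eqref{key}, which needs no condition on $v$ at the walls.

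2. We prove an $L^2$ stability estimate for the vorticity under the same control (Proposition \ref{prop:stab}). The functional is a version of Brenier's relative entropy \cite{Br03}. We write it in a form to which It\^o's formula applies without any bound on $\p_{zz}v$.

3. We pass from these two estimates to all real $s>2$ by dyadic summation. This is a stochastic form of the frequency envelope method \cite{IT,ABITZ}, with stopping times in the spirit of \cite{GZ,GV,HL}. It needs no compactness argument, and the noise need not be smoother than the solution.

4. We prove Theorem \ref{thm:sharp} by placing a small perturbation next to a wall, where its nonlocal effect is negligible. The shear tilts it until convexity is almost lost. The perturbation is a sum over many scales, as in other ill-posedness results in critical spaces, such as \cite{BL}.

\medskip
Sections \ref{sec:prelim} and \ref{sec:notion} fix the setting. The two estimates are proved in Sections \ref{sec:energy} and \ref{sec:unique}, and the two theorems in Sections \ref{sec:proof} and \ref{sec:sharp}.

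\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and stochastic setting}
We write $\|\cdot\|$ for the norm of $L^2(\Db)$, and $\int$ without a domain is the integral over $\Db$. Let $H$ be the space of $u\in L^2(\Db)$ for which $\int_0^1u\,dz$ does not depend on $x$, and let $\Pi$ be the orthogonal projection onto $H$. An element of $H$ is determined by its mean $\bar u=\int u$ and its vorticity:
\begin{equation}\label{BS}
u=\bar u+\int_0^zv\,dz'-\int_0^1(1-z')v\,dz',\qquad w=-\int_0^z\p_xu\,dz' .
\end{equation}
For real $\alpha\ge0$ set $\Dc_\alpha=\{u\in H:v\in H^\alpha(\Db)\}$ and
\[
\|u\|_\alpha^2=\bar u^2+\|v\|_{H^\alpha}^2,\qquad \|u\|_{\Lip}=|\bar u|+\|v\|_{W^{1,\infty}} .
\]
For integer $\alpha$ these are the spaces of \cite{HL}. By \eqref{BS},
\begin{equation}\label{uw}
\|u\|_{H^\alpha}+\|w\|_{H^{\alpha-1}}\le C\|u\|_\alpha\quad(\alpha\ge1),\qquad \|u\|_{W^{1,\infty}}+\|w\|_{L^\infty}\le C\|u\|_{\Lip}.
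\end{equation}
From now on $s>2$, so that $H^s\subset C^1(\overline\Db)$ and $H^{s-1}$ is an algebra. Put
\[
\Lambda_s(u)=\|u\|_s+\frac1{\min\p_zv},\qquad \Lambda_{\Lip}(u)=\|u\|_{\Lip}+\frac1{\min\p_zv},
\]
both being $+\infty$ if \eqref{Ray} fails. Then $\Lambda_{\Lip}\le C\Lambda_s$. Each of the two functions $\Lambda$ is continuous from $\Dc_s$ to $(0,\infty]$, and for all $K,\gamma>0$ there is $\delta>0$ such that
\begin{equation}\label{unif}
\Lambda(f)\le K,\quad\|f-g\|_s\le\delta\quad\Longrightarrow\quad|\Lambda(f)-\Lambda(g)|\le\gamma .
\end{equation}

For $0\le\eps\le1$ we write
\[
(\tu,\tw)=e^{\eps\p_x^2}(u,w),\qquad \Tc=\tu\p_x+\tw\p_z .
\]
This field is divergence free, is tangent to the walls, and obeys \eqref{uw} uniformly in $\eps$. Let $B_\eps(u)$ be the element of $H$ with mean zero and vorticity $\Tc v$. Then $B_0(u)=\Pi(u\p_xu+w\p_zu)$, and
\[
\|B_\eps(u)\|_{s-1}\le C\|u\|_s^2,\qquad \|B_\eps(u)\|_0\le C\|u\|_{\Lip}^2 .
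\]
Objects attached to a second velocity $u^\#$ carry the same superscript. For $u,u^\#\in\Dc_1$, integration by parts gives the basic antisymmetry
\begin{equation}\label{skew}
\int\tw\,v^\#=\int u^\#e^{\eps\p_x^2}\p_xu=-\int\tw^\#v,\qquad\text{in particular}\quad\int\tw\,v=0 .
\end{equation}

The basis $(\Omega,\Fc,(\Fc_t),\Pb)$ satisfies the usual conditions, and $W=\sum_ke_kW^k$ is a cylindrical Wiener process on a separable Hilbert space $\mathscr U$. For an operator $\Phi$ on $\mathscr U$, any norm or seminorm of $\Phi$ means the $\ell^2$ sum over $k$ of that of $\Phi e_k$. We use It\^o's formula and the Burkholder--Davis--Gundy (BDG) inequality in Hilbert spaces \cite[Chapter 4]{DZ}.

\subsection{Assumptions and examples of the noise}
The pressure absorbs the part of the noise orthogonal to $H$, so we replace $\sigma$ by $\Pi\sigma$. We assume that $\|\sigma(0)\|_s<\infty$ and that, whenever $\|u\|_s,\|u^\#\|_s\le R$,
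\begin{align}
\|\sigma(u)-\sigma(u^\#)\|_s&\le C_R\|u-u^\#\|_s,\tag{N1}\\
\|\sigma(u)-\sigma(u^\#)\|_r&\le C_R\|u-u^\#\|_r.\tag{N2}
\end{align}
Here $r$ is one fixed index, which is either $0$ or an integer with $3\le r\le s-1$. Part (iii) of Theorem \ref{thm:main} uses the further hypothesis that, for some integer $m>s$ and all $u,u^\#\in\Dc_m$ with $\|u\|_{\Lip},\|u^\#\|_{\Lip}\le R$,
\begin{equation}\tag{N3}
\begin{gathered}
\|\sigma(u)\|_{\Lip}\le C_R,\qquad\|\sigma(u)\|_m\le C_R(1+\|u\|_m),\\
\|\sigma(u)-\sigma(u^\#)\|_0\le C_R\|u-u^\#\|_0 .
\end{gathered}
\end{equation}

\begin{example}
Every additive noise with $\|\sigma\|_s<\infty$ satisfies (N1) and (N2) with $r=0$. So does $\sigma(u)e_k=\Pi(\psi_ku+\chi_k)$ if the $H^{s+1}$ norms of $\psi_k$ and $\chi_k$ are square summable, which includes \cite[Example 1]{HL}. By the Moser inequalities, $\sigma(u)e_k=\Pi g_k(x,z,u)$ satisfies (N1)--(N3) if $\sum_k\|g_k\|^2_{C^{m+2}(\overline\Db\times[-R,R])}<\infty$ for every $R$. No growth condition on $g_k$ is needed.
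\end{example}

\begin{remark}\label{rmk:noise}
In \cite{HL} the noise is globally Lipschitz in $L^2$ and in $\Dc_s$. The latter condition is displayed there for the index $s$ only, but the uniqueness proof applies it at the index $s-1$, and the construction uses the growth bound at $s+1$. The conditions at $s$ and $s-1$ imply (N1) and (N2) with $r=s-1$. We allow $r\ne0$ in order to cover this class.
\end{remark}

\subsection{Preliminary estimates}
The Gagliardo--Nirenberg and H\"older inequalities give, for $\sum_i|\beta_i|=k\ge1$,
\begin{equation}\label{GN}
\Big\|\prod_i\p^{\beta_i}g_i\Big\|_{L^2}\le C\prod_i\|g_i\|_{L^\infty}^{1-|\beta_i|/k}\|g_i\|_{H^k}^{|\beta_i|/k}.
\end{equation}
This holds on $\Db$. It also holds on any domain of $\Tb\times\Rb$ lying between two $K$-Lipschitz graphs at vertical distance at least $1/K$, with $C$ depending on the domain only through $K$. Indeed, Stein's extension operator is bounded on $L^\infty$ and on $H^k$, uniformly over such domains \cite[Chapter VI]{St}.

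Fix an integer $m>s$ with $m\ge r+3$. For $j\ge0$ define the seminorms
\[
[f]_j=\inf_{g\in\Dc_m}\big\{2^{j(s-r)}\|f-g\|_r+2^{j(s-m)}\|g\|_m\big\},\qquad\Theta_J(f)^2=\sum_{j\ge J}[f]_j^2 .
\]
Since $H^s$ is a real interpolation space between $H^r$ and $H^m$ \cite[Chapter 1]{LM},
\begin{equation}\label{interp}
\Theta_0(f)\simeq\|f\|_s,\qquad\text{and hence}\qquad\lim_{J\to\infty}\Theta_J(f)=0\quad(f\in\Dc_s).
\end{equation}

The smoothing operator $Q_j$ keeps the mean and acts on the vorticity as follows: extend to $\Tb\times\Rb$ by Stein's operator, apply a smooth Fourier cutoff at frequency $2^j$, and restrict to $\Db$. The $Q_j$ have values in $C^\infty(\overline\Db)$, are uniformly bounded for $\|\cdot\|_{\Lip}$ and for each $\|\cdot\|_\alpha$, and converge strongly to the identity on $\Dc_s$. Moreover $\|Q_jf\|_m\le C2^{j(m-r)}\|f\|_r$ and $\|g-Q_jg\|_r\le C2^{-j(m-r)}\|g\|_m$. Therefore
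\begin{equation}\label{Q}
2^{j(s-r)}\|f-Q_jf\|_r+2^{j(s-m)}\|Q_jf\|_m\le C[f]_j .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $g^J,\dots,g^n\in\Dc_m$. Put $x_j=2^{j(s-m)}\|g^j\|_m$, $y_J=0$, and $y_j=2^{j(s-r)}\|g^j-g^{j-1}\|_r$ for $j>J$. Then, with $C$ independent of $J$ and $n$,
\[
\|g^n-g^J\|_s^2+\sum_{j=J}^n4^{j(s-r)}\|g^n-g^j\|_r^2\le C\sum_{j=J}^n(x_j^2+y_j^2).
\]
\end{lemma}
\begin{proof}
The numbers $d_j=2^{j(s-r)}\|g^n-g^j\|_r$ satisfy $d_j\le\sum_{i>j}2^{(j-i)(s-r)}y_i$, so Young's convolution inequality bounds the second term. Next,
\[
[g^n-g^J]_j\le\begin{cases}2^{(j-J)(s-r)}d_J,&j\le J,\\ d_j+x_j+2^{(j-J)(s-m)}x_J,&J<j\le n,\\ 2^{(j-n)(s-m)}x_n+2^{(j-J)(s-m)}x_J,&j>n.\end{cases}
\]
Square, sum over $j$, and use \eqref{interp}.
\end{proof}

\section{Notion of Solutions}\label{sec:notion}

\begin{definition}
A \emph{local pathwise solution} of \eqref{HE} is a pair $(u,\xi)$, where $\xi$ is an a.s.\ positive stopping time and $u$ is an adapted process with paths in $C([0,\xi);\Oc_s)$, with the following property. There are stopping times $\eta_n<\xi$ increasing to $\xi$ such that, in $\Dc_{s-1}$,
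\begin{equation}\label{sol}
u(t\wedge\eta_n)+\int_0^{t\wedge\eta_n}B_0(u)\,dt'=u_0+\int_0^{t\wedge\eta_n}\sigma(u)\,dW,\qquad t\ge0 .
\end{equation}
The solution is \emph{maximal} if \eqref{blowup} holds.
\end{definition}

For a maximal solution one can take $\eta_n=n\wedge\inf\{t:\Lambda_s(u(t))\ge\Lambda_s(u_0)+n\}$. Then $u(\cdot\wedge\eta_n)$ has every moment that $\Lambda_s(u_0)$ has. The solution of \cite{HL} is obtained by stopping $u$ when $\|\p_{zz}u-\p_{zz}u_0\|_{L^\infty}$ reaches $\kappa/4$.

In Theorem \ref{thm:sharp}, being a solution means that $\bar u$ is constant and that $v(t)=v_0-\int_0^t(u\p_xv+w\p_zv)\,dt'$ in $L^1(\Db)$.

\section{Approximate Solutions}\label{sec:energy}

\subsection{The approximation scheme}
Let $\eps_j=4^{-jm}$. We smooth the transporting field in $x$, smooth the data and the noise, and freeze the noise coefficient on steps of length $\eps_j$:
\begin{equation}\label{scheme}
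du^j+B_{\eps_j}(u^j)\,dt=Q_j\sigma(\hat u^j)\,dW,\qquad u^j(0)=Q_ju_0,\qquad\hat u^j(t)=u^j\big(\eps_j\lfloor t/\eps_j\rfloor\big).
\end{equation}

\begin{lemma}\label{lem:scheme}
For each $j$, problem \eqref{scheme} has a unique global adapted solution with continuous paths in every $\Dc_k$. If the data converge in $\Dc_s$ in probability, then the solutions converge in $C([0,T];\Dc_s)$ in probability.
\end{lemma}
\begin{proof}
On each time step the stochastic integral is a known process $M$, continuous in every $\Dc_k$, so we can argue pathwise. The mean of $u^j$ is explicit. The function $g=v^j-\p_zM$ has to solve
\[
\p_tg+\mathbf u[g]\cdot\nabla g=-\mathbf u[g]\cdot\nabla\p_zM,\qquad\mathbf u[g]=(\tu^j,\tw^j).
\]
The field $\mathbf u[g]$ is affine in $g$ and tangent to the walls. Since $\eps_j>0$, \eqref{BS} gives $\|\mathbf u[g]\|_{C^{k+1}}\le C_{j,k,M}(1+\|g\|_{C^k})$.

Let $g_{n+1}$ solve the linear transport equation with field $\mathbf u[g_n]$. Integrating along characteristics, we get $\|g_{n+1}(t)\|_{C^0}\le C+C\int_0^t\|g_n\|_{C^0}$, so the iterates are bounded in $C^0$ on the whole step. If they are bounded in $C^k$, then the fields are bounded in $C^{k+1}$, and hence so are the iterates. Finally,
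\[
\|(g_{n+1}-g_n)(t)\|_{C^0}\le C\int_0^t\|g_n-g_{n-1}\|_{C^0}\,dt' .
\]
So the iterates converge in $C^0$, and by interpolation in every $C^k$. The limit is adapted. The same difference estimate gives uniqueness and continuous dependence on the initial value and on $M$. By (N1), $M$ depends continuously in probability on the value at the beginning of the step. The lemma follows by induction on the steps.
\end{proof}

\subsection{Uniform estimates}

\begin{proposition}\label{prop:energy}
Let $0\le\eps\le1$, and let $u$ be an adapted process, continuous in every $\Dc_k$, with $du+B_\eps(u)\,dt=\Phi\,dW$. Let $\tau$ be a bounded stopping time such that $\Lambda_{\Lip}(u)\le K$ and $\|\Phi\|_{\Lip}\le K$ on $[0,\tau)$. Then, with $C=C(K,m)$,
\[
\Eb\sup_{t\le\tau}\|u\|_m^2\le C\,\Eb\Big[1+\|u(0)\|_m^2+\int_0^\tau\big(1+\|u\|_m^2+\|\Phi\|_m^2\big)\,dt\Big].
\]
\end{proposition}

\begin{proof}
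Let $u$ be smooth with $\Lambda_{\Lip}(u)\le K$. Put
\[
b=\p_zv,\qquad a=\frac{\p_xv}b,\qquad X=\p_x-a\p_z,\qquad Y=\frac1b\,\p_z .
\]
The map $(x,z)\mapsto(x,\lambda)=(x,v(x,z))$ sends $\Db$ onto $\Db_v=\{v(x,0)<\lambda<v(x,1)\}$, and $dx\,d\lambda=b\,dx\,dz$. Write its inverse as $z=Z(x,\lambda)$. In these coordinates $X=\p_x$ and $Y=\p_\lambda$, so $X$ and $Y$ commute. For $\alpha=(i,l)$ let $Z_\alpha=X^iY^lz$, and define
\[
E(u)=1+\sum_{1\le|\alpha|\le m}\int b\,Z_\alpha^2=1+\|\nabla Z\|^2_{H^{m-1}(\Db_v)} .
\]

We denote by $\Pc_k$ any finite sum of terms $F(\nabla v)\prod_i\p^{\beta_i}g_i$, where $F$ is smooth on $\{b>0\}$, each $g_i$ is a first derivative of $v$ or of $\tu$, and $\sum_i|\beta_i|=k$. Then $\Pc_k\Pc_l=\Pc_{k+l}$, and each of $\p_x,\p_z,X,Y$ turns $\Pc_k$ into $\Pc_{k+1}$. By \eqref{uw} and \eqref{GN},
\begin{equation}\label{Pk}
\|\Pc_0\|_{L^\infty}\le C,\qquad\|\Pc_k\|\le C(1+\|u\|_m)\quad(k\le m-1).
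\end{equation}

\step{Equivalence of norms:}
Since $Xz=-a$ and $Yz=1/b$, we have $Z_\alpha=\Pc_{|\alpha|-1}$. Hence $E\le C(1+\|u\|_m^2)$. Conversely, in the coordinates $(x,\lambda)$ the original derivatives $\p_x$ and $\p_z$ become $\p_x-(\p_xZ/\p_\lambda Z)\p_\lambda$ and $(\p_\lambda Z)^{-1}\p_\lambda$. So $\p^\alpha v$ is an expression of the same type built from $\nabla Z$. We have $|\nabla Z|\le C$ and $\p_\lambda Z\ge1/K$, and \eqref{GN} holds on $\Db_v$ with a constant depending only on $K$. Thus
\begin{equation}\label{equivE}
E(u)\simeq1+\|u\|_m^2 .
\end{equation}

\step{Estimate of the drift:}
To compute $E'(u)[-B_\eps(u)]$, freeze $(\tu,\tw)$, let $v$ evolve by $D_tv=0$ with $D_t=\p_t+\Tc$, and differentiate $E$ at $t=0$. In the coordinates $(t,x,\lambda)$ we have $D_t=\p_t+\tu\p_x$, so
\[
[D_t,X]=-(X\tu)X,\qquad[D_t,Y]=-(Y\tu)X .
\]
We also have $D_tz=\tw$ and $D_tb=b\,X\tu$. Since $\p_z\tw=-\p_x\tu$, for $k\ge0$ we get
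\[
X\p_x^k\tw=\p_x^{k+1}\tw+a\,\p_x^{k+1}\tu=\p_x^{k+1}\tw+\Pc_k,\qquad Y\p_x^k\tw=-b^{-1}\p_x^{k+1}\tu=\Pc_k .
\]
Induction on $k=|\alpha|\geq1$ now gives
\[
D_tZ_\alpha=\begin{cases}\p_x^k\tw+\Pc_{k-1},&\alpha=(k,0),\\ \Pc_{k-1},&\text{otherwise}.\end{cases}
\]
Since $\frac d{dt}\int bZ_\alpha^2=\int b(X\tu)Z_\alpha^2+2\int bZ_\alpha D_tZ_\alpha$, estimates \eqref{Pk} and \eqref{equivE} bound every term by $CE$, except for the integrals $\int b\,(X^kz)\,\p_x^k\tw$ with $1\le k\le m$.

For these we claim that
\begin{equation}\label{key}
b\,X^kz=-\p_x^kv+\p_zR_k,\qquad R_1=0,\qquad R_k=\Pc_{k-2}\quad(k\ge2).
\end{equation}
This is clear for $k=1$. Since $\p_xb=\p_z(ab)$, every function $f$ satisfies $bXf=\p_x(bf)-\p_z(abf)$. Taking $f=X^kz$, we obtain \eqref{key} for $k+1$ with $R_{k+1}=\p_xR_k-ab\,X^kz$.

Now $\int\p_x^kv\,\p_x^k\tw=0$ by \eqref{skew}, and $\p_x^k\tw$ vanishes at the walls. Integrating by parts once in $z$ and once in $x$, we find
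\[
\int b\,(X^kz)\,\p_x^k\tw=\int R_k\,\p_x^{k+1}\tu=-\int\p_xR_k\,\p_x^k\tu .
\]
Both factors in the last integral are of type $\Pc_{k-1}$. Hence
\begin{equation}\label{driftE}
|E'(u)[B_\eps(u)]|\le CE(u).
\end{equation}

\step{Estimate of the noise:}
The functional $E$ is smooth on the open set $\Oc_m\subset\Dc_m$. Let $\varphi\in\Dc_m$ and $N=\|\varphi\|_m+\|\varphi\|_{\Lip}E^{1/2}$. The first and second variations of $Z_\alpha$ in the direction $\varphi$ are of type $\Pc_{|\alpha|-1}$, with respectively one and two of the $g_i$ replaced by first derivatives of $\p_z\varphi$. By \eqref{GN} and Young's inequality, their $L^2$ norms are at most $CN$ and $C\|\varphi\|_{\Lip}N$. The variation of $b$ is bounded by $\|\varphi\|_{\Lip}$. Therefore
\[
|E'(u)[\varphi]|\le CE^{1/2}N,\qquad|E''(u)[\varphi,\varphi]|\le CN^2 .
\]

\step{Combining the estimates:}
The proposition is trivial on the $\Fc_0$-event $\{\tau=0\}$. On its complement, It\^o's formula, \eqref{driftE} and the last display with $\varphi=\Phi e_k$ give, up to time $\tau$,
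\[
dE\le C(E+\|\Phi\|_m^2)\,dt+dM,\qquad d\langle M\rangle\le CE\,(E+\|\Phi\|_m^2)\,dt,
\]
where $M$ is a local martingale. After localization, the BDG inequality gives
\[
\Eb\sup_{t\le\tau}|M|\le\tfrac12\Eb\sup_{t\le\tau}E+C\,\Eb\int_0^\tau(E+\|\Phi\|_m^2)\,dt .
\]
We conclude by \eqref{equivE}.
\end{proof}

\section{Pathwise Uniqueness}\label{sec:unique}

\subsection{The relative entropy}
Let $v$ and $v^\#$ be bounded and strictly increasing in $z$. Extend $Z$ to $\Tb\times\Rb$ by
\[
Z(x,\lambda)=\big|\{z\in(0,1):v(x,z)<\lambda\}\big| .
\]
We write $U=u-u^\#$, $V=v-v^\#$, $h=Z-Z^\#$, and $\iint$ for the integral over $(x,\lambda)\in\Tb\times\Rb$. Define
\[
\Hc=\Hc(u,u^\#)=\bar U^2+\iint h^2 .
\]
Computing the area between the two graphs in two ways gives $\int_\Rb|h|\,d\lambda=\int_0^1|V|\,dz$. Also, $(v(z)-v^\#(z'))^+$ is the measure of the set of $\lambda$ with $Z<z$ and $z'<Z^\#$. By Fubini's theorem, with $x$ suppressed in the integrand,
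\begin{equation}\label{double}
\iint h^2=2\int_\Tb\int_{0<z<z'<1}\Big[\big(v(z)-v^\#(z')\big)^++\big(v^\#(z)-v(z')\big)^+\Big]\,dz\,dz'\,dx .
\end{equation}

Let $\beta_\delta$ be a smooth convex function that vanishes on $(-\infty,0]$ and has slope $1$ on $[\delta,\infty)$. Let $\Hc_\delta$ be the functional obtained from $\Hc$ by replacing $(\cdot)^+$ with $\beta_\delta$ in \eqref{double}. Then $\Hc_\delta\to\Hc$ as $\delta\to0$. By dominated convergence, the derivative of $\Hc_\delta$ with respect to $(v,v^\#)$ in a direction $(g,g^\#)\in L^1\times L^1$ tends to
\[
L[g,g^\#]=2\int\big(Z^\#(x,v)-z\big)\,g+2\int\big(Z(x,v^\#)-z\big)\,g^\# .
\]

\begin{lemma}\label{lem:entropy}
Let $v^\#\in C^1(\overline\Db)$ with $\Lambda_{\Lip}(u^\#)\le K$, and let $v\in H^1$ with $|v|\le K$ and $\p_zv\ge1/K$. Then, with $C=C(K)$ and for all $0\le\eps\le1$,
\begin{equation}\label{Lbound}
\big|L[\Tc v,\Tc^\#v^\#]\big|\le C\Hc,\qquad\big|L[0,g^\#]\big|\le C\Hc^{1/2}\|g^\#\| .
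\end{equation}
If moreover $\Lambda_{\Lip}(u)\le K$, then $\Hc\simeq\|U\|_0^2$, with constants depending only on $K$.
\end{lemma}

\begin{proof}
The substitution $\lambda=v^\#$ gives $\|Z(x,v^\#)-z\|^2\le K\Hc$, which proves the second bound in \eqref{Lbound}.

For the first bound we may assume that $v$ is smooth. Indeed, dilation in $z$ and mollification give smooth $v_n\to v$ in $H^1$ with $|v_n|\le K$ and $\p_zv_n\ge1/(2K)$. Then $\Tc_nv_n\to\Tc v$ in $L^1$ and $Z_n\to Z$ in $L^1$, so both sides converge.

Let $\psi=\int_0^z\tu\,dz'$, so that $\p_x\psi=-\tw$, and put $\Psi=\psi(x,Z)$ and $\Psi^\#=\psi^\#(x,Z^\#)$. These functions are Lipschitz, and
\[
\p_x\Psi=\tu(x,Z)\,\p_xZ-\tw(x,Z)\quad\text{a.e.}
\]
The right side equals $-\Tc v/\p_zv$ where $0<Z<1$, and it vanishes a.e.\ elsewhere. Changing variables, we obtain
\[
L[\Tc v,\Tc^\#v^\#]=2I,\qquad I=\iint h\,\p_x(\Psi-\Psi^\#).
\]
Since $\p_xZ\,d\lambda=-\p_xv\,dz$, identity \eqref{skew} gives $\iint\Psi\,\p_xZ=-\int v\tw=0$, and likewise $\iint\Psi^\#\p_xZ^\#=0$. An integration by parts then shows that $\iint h\,\p_x\Psi=\iint(\Psi-\Psi^\#)\,\p_xZ^\#$. Hence
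\[
I=\iint\big[\Psi-\Psi^\#-h\,\tu^\#(x,Z^\#)\big]\,\p_xZ^\#+\iint h\,\tw^\#(x,Z^\#)=:I_1+I_2 .
\]

The bracket in $I_1$ equals
\[
(\psi-\psi^\#)(x,Z^\#)+\int_{Z^\#}^Z\big(\tu(x,z)-\tu^\#(x,Z^\#)\big)\,dz .
\]
The first term contributes $-\int v^\#(\tw-\tw^\#)$. The second is bounded by $|h|\,\|\tu-\tu^\#\|_{L^\infty_z}+Kh^2$. Now $|\p_xZ^\#|\le K^2$, and $h=0$ for $|\lambda|>K$. By \eqref{BS},
\[
\|\tu-\tu^\#\|_{L^2_xL^\infty_z}\le|\bar U|+2\|V\|_{L^2_xL^1_z}=|\bar U|+2\|h\|_{L^2_xL^1_\lambda}\le C\Hc^{1/2}.
\]
Thus $I_1=-\int v^\#(\tw-\tw^\#)+O(\Hc)$.

In $I_2$ we use $|\p_z\tw^\#|\le C$ to write $h\,\tw^\#(x,Z^\#)=\int_{Z^\#}^Z\tw^\#\,dz+O(h^2)$. Fubini's theorem gives $I_2=-\int V\tw^\#+O(\Hc)$. The two main terms cancel by \eqref{skew}, and so $|I|\le C\Hc$.

Suppose finally that $\Lambda_{\Lip}(u)\le K$. For $z<z'$ we have
\begin{equation}\label{sandwich}
\max\{V(z),V(z')\}-K(z'-z)\le v(z)-v^\#(z')\le V(z)-\frac{z'-z}K .
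\end{equation}
The upper bound, and its analogue with $v$ and $v^\#$ exchanged, give $\iint h^2\le K\|V\|^2$ by \eqref{double}. For the converse, note that $|V|\le2K$. If $z\le1/2$, integrate the lower bound over $0<z'-z<V(z)^+/(4K)$. If $z'\ge1/2$, integrate it over $0<z'-z<V(z')^+/(4K)$. This gives $\|V^+\|^2\le C\iint h^2$, and $V^-$ is treated symmetrically.
\end{proof}

\subsection{The stability estimate}

\begin{proposition}\label{prop:stab}
Let $u,u^\#$ be continuous adapted $\Dc_s$-valued processes with
\[
du+B_\eps(u)\,dt=\Phi\,dW,\qquad du^\#+B_\eps(u^\#)\,dt=f\,dt+\Phi^\#dW,
\]
where $f$, $\Phi$, $\Phi^\#$ have locally bounded $\Dc_s$ norms. Let $\tau$ be a bounded stopping time. Suppose that $\Lambda_{\Lip}(u)$, $\Lambda_{\Lip}(u^\#)$, $\|\Phi\|_{\Lip}$ and $\|\Phi^\#\|_{\Lip}$ are at most $K$ on $[0,\tau)$. If $r\ne0$, suppose the same of $\|u\|_s$ and $\|u^\#\|_s$. Then, with $C=C(K,s)$,
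\[
\Eb\sup_{t\le\tau}\|U\|_r^2\le C\,\Eb\Big[\|U(0)\|_r^2+\int_0^\tau\big(\|U\|_r^2+\|f\|_r^2+\|\Phi-\Phi^\#\|_r^2\big)\,dt\Big].
\]
\end{proposition}

\begin{proof}
Let $A=\|U\|_r^2+\|f\|_r^2+\|\Phi-\Phi^\#\|_r^2$. As in Proposition \ref{prop:energy}, it suffices to find a functional $\mathcal G\simeq\|U\|_r^2$ such that
\begin{equation}\label{G}
d\mathcal G\le CA\,dt+dM,\qquad d\langle M\rangle\le C\mathcal GA\,dt .
\end{equation}
The term $\bar U^2$ clearly satisfies these bounds, so we consider only the vorticity. Write $\phi_k=\p_z\Phi e_k$ and $\gamma_k=\|\p_z\phi_k\|_{L^\infty}+\|\p_z\phi_k^\#\|_{L^\infty}$, so that $\sum_k\gamma_k^2\le4K^2$.

\step{The case $r=0$:}
Take $\mathcal G=\Hc$. The vorticities are It\^o processes in $H^{s-1}\subset C(\overline\Db)$, on which $\Hc_\delta$ is smooth. So It\^o's formula applies to $\Hc_\delta$.

Consider the first term in \eqref{double}; the second is symmetric. Where $v(z)>v^\#(z')$, \eqref{sandwich} gives $0<z'-z\le K|V(z)|$, and therefore
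\[
|\phi_k(z)-\phi_k^\#(z')|\le\pi_k(z):=|\phi_k-\phi_k^\#|(z)+K\gamma_k|V(z)| .
\]
Moreover, since $\p_zv^\#\ge1/K$,
\[
\int_z^1\beta_\delta'\big(v(z)-v^\#(z')\big)\,dz'\le K|V(z)|,\qquad\int_z^1\beta_\delta''\big(v(z)-v^\#(z')\big)\,dz'\le K .
\]
Uniformly in $\delta$, the coefficient of $dW^k$ is thus at most $C\|V\|\,\|\pi_k\|$, and the It\^o correction is at most $C\sum_k\|\pi_k\|^2\le CA$.

Let $\delta\to0$. The stochastic integrals converge in probability by dominated convergence. The first order drift tends to $-L[\Tc v,\Tc^\#v^\#]+L[0,\p_zf]$, which is at most $CA$ by Lemma \ref{lem:entropy}. This proves \eqref{G}.

\step{The case $3\le r\le s-1$:}
Here $s\ge4$, and the weighted norm of \cite{MW,HL} suffices. With $b=\p_zv$, take
\[
\mathcal G=\bar U^2+\sum_{|\alpha|\le r,\ \alpha\ne(r,0)}\|\p^\alpha V\|^2+\int\frac{(\p_x^rV)^2}b .
\]
This is a smooth function of $(u,u^\#)\in\Oc_r\times\Oc_r$, and both processes are It\^o processes in $\Dc_r$. The drift of $V$ is
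\[
-\Tc^\#V-(\tu-\tu^\#)\,\p_xv-(\tw-\tw^\#)\,b-\p_zf .
\]
For $|\alpha|\le r$ we have $\|\p^\alpha(g_1g_2)-g_1\p^\alpha g_2\|\le C\|g_1\|_{H^r}\|g_2\|_{H^{r-1}}$. We also have $\|\p^\alpha(\tw-\tw^\#)\|\le C\|U\|_r$ unless $\alpha=(r,0)$. By \eqref{uw}, the drift of $\p^\alpha V$ is therefore
\[
-\Tc^\#\p^\alpha V-\mathbf 1_{\alpha=(r,0)}\,b\,\p_x^r(\tw-\tw^\#),
\]
up to an error of $L^2$ norm at most $C(\|U\|_r+\|f\|_r)$. The second term makes no contribution to $d\mathcal G$, by \eqref{skew}. The first is integrated by parts. Both $\nabla b$ and the drift of $b$ are bounded in $H^{s-2}\subset L^\infty$, so the first order drift of $\mathcal G$ is at most $CA$.

With $N_k=\|\phi_k-\phi_k^\#\|_{H^r}+\gamma_k\|V\|_{H^r}$, the coefficient of $dW^k$ is at most $C\|V\|_{H^r}N_k$, and the It\^o correction is at most $C\sum_kN_k^2\le CA$. This proves \eqref{G}.
\end{proof}

\begin{proposition}\label{prop:unique}
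Two local pathwise solutions $(u,\xi)$ and $(u^\#,\xi^\#)$ with the same data agree on $[0,\xi\wedge\xi^\#)$. If $(u,\xi)$ is maximal, then $\xi^\#\le\xi$ a.s.
\end{proposition}
\begin{proof}
Stop both solutions at $T\wedge\eta_n\wedge\eta_n^\#$, or earlier if $\Lambda_s$ reaches $K$ for one of them. Proposition \ref{prop:stab} with $\eps=0$ and $f=0$, hypothesis (N2) and Gr\"onwall's inequality show that they agree up to that time. Now let $K,n,T\to\infty$. On $\{\xi<\xi^\#\}$ the function $\Lambda_s(u)=\Lambda_s(u^\#)$ is bounded on $[0,\xi)$, which contradicts \eqref{blowup}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We treat two cases together.
\begin{itemize}
\item[] \emph{Case I.} $\Lambda=\Lambda_s$, and $m$ is an integer with $m\ge s+2$.
\item[] \emph{Case II.} (N3) holds, $\Lambda=\Lambda_{\Lip}$, $r=0$, and $m$ is the integer in (N3).
\end{itemize}
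The processes $u^j$ in \eqref{scheme} are defined for arbitrary data. Conditioning $\Pb$ on the $\Fc_0$-events $\{\|u_0\|_s\le R\}$, we may assume that $\|u_0\|_s$ is bounded.

\subsection{Step 1: A dyadic estimate}
For $J,K\in\mathbb N$ and $j\ge J$ define the stopping times
\[
\tau_j=\inf\Big\{t\ge0:\max_{J\le i\le j}\Lambda(u^i(t))\ge K\Big\},\qquad\tau^{J,K}=\inf_{j\ge J}\tau_j .
\]
The $\tau_j$ decrease with $j$, and $\tau^{J,K}$ increases with $J$ and with $K$. Let $x_j(t)$ and $y_j(t)$ be the quantities of Lemma \ref{lem:sum} for $g^j=u^j(t)$. For a stopping time $\zeta$ put
\[
S_J(\zeta)=\sum_{j\ge J}\ \sup_{t\le\zeta\wedge\tau_j}\big(x_j^2+y_j^2\big).
\]

\begin{proposition}\label{prop:dyadic}
For all $K$ and $T$ there is a constant $C$, independent of $J$ and $u_0$, such that for every stopping time $\zeta\le T$,
\begin{equation}\label{dyadic}
\Eb S_J(\zeta)\le C\Big(\Eb\,\Theta_J(u_0)^2+4^{-J(m-s)}+\Eb\int_0^\zeta\min\big\{1,\Theta_J(\sigma(u^J))^2\big\}\,dt\Big).
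\end{equation}
\end{proposition}

\begin{proof}
Put $c_j=[\sigma(u^j)]_j$ and $\ell_j=2^{j(s-r)}\|u^j-\hat u^j\|_r$. On $[0,\tau_j)$ the quantities $\Lambda_{\Lip}(u^j)$ and $\|Q_j\sigma(\hat u^j)\|_{\Lip}$ are bounded by $C$. So are the $\Dc_r$ norms of the drift and of the noise coefficient in \eqref{scheme}. The It\^o isometry gives
\begin{equation}\label{freeze}
\Eb\int_0^{T\wedge\tau_j}\ell_j^2\,dt\le C4^{j(s-r)}\eps_j\le C4^{-j(m-s)} .
\end{equation}
By the Lipschitz bound for $\sigma$ in $\Dc_r$, we have $[\sigma(\hat u^j)]_j\le c_j+C\ell_j$ on $[0,\tau_j)$. Together with \eqref{Q}, this gives on the same interval
\begin{align*}
2^{j(s-m)}\|Q_j\sigma(\hat u^j)\|_m&\le C(c_j+\ell_j),\\
2^{j(s-r)}\|Q_j\sigma(\hat u^j)-Q_{j-1}\sigma(\hat u^{j-1})\|_r&\le C(c_j+c_{j-1}+\ell_j+\ell_{j-1}+y_j)\qquad(j>J).
\end{align*}
The process $u^{j-1}$ solves the equation with parameter $\eps_j$ and the force $f=(B_{\eps_j}-B_{\eps_{j-1}})(u^{j-1})$. Since $\|(1-e^{\eps\p_x^2})g\|_{H^r}\le\eps\|g\|_{H^{r+2}}$ and $m\ge r+3$, we have on $[0,\tau_j)$
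\[
2^{j(s-r)}\|f\|_r\le C2^{j(s-r)}\eps_{j-1}\|u^{j-1}\|_m\le Cx_{j-1}.
\]

Apply Proposition \ref{prop:energy} to $u^j$ and Proposition \ref{prop:stab} to the pair $(u^j,u^{j-1})$. Multiply by $4^{j(s-m)}$ and $4^{j(s-r)}$ respectively, and sum over $J\le j\le n$. Using \eqref{Q} at $t=0$ and \eqref{freeze}, we obtain for every stopping time $\zeta'\le\zeta$
\begin{equation}\label{pre}
\begin{split}
\Eb\sum_{j=J}^n\sup_{t\le\zeta'\wedge\tau_j}(x_j^2+y_j^2)\le{}&C\,\Eb\,\Theta_J(u_0)^2+C4^{-J(m-s)}\\
&+C\,\Eb\int_0^{\zeta'}\sum_{j=J}^n\mathbf 1_{t<\tau_j}\,(x_j^2+y_j^2+c_j^2)\,dt .
\end{split}
\end{equation}

It remains to bound the $c_j$. Fix $t<\tau_J$, and let $l\le n$ be the largest index with $t<\tau_l$. Put $N^2=\sum_{j=J}^l(x_j^2+y_j^2)$. In Case I, hypotheses (N2) and (N1) and Lemma \ref{lem:sum} give
\begin{align*}
\sum_{j=J}^lc_j^2&\le C\Theta_J(\sigma(u^l))^2+C\sum_{j=J}^l4^{j(s-r)}\|u^l-u^j\|_r^2\\
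&\le C\Theta_J(\sigma(u^J))^2+C\|u^l-u^J\|_s^2+CN^2\le C\min\big\{1,\Theta_J(\sigma(u^J))^2\big\}+CN^2 .
\end{align*}
In the last step we used that $\Theta_J(\sigma(u^J))\le C$ for $t<\tau_J$. In Case II we simply have $c_j\le2^{j(s-m)}\|\sigma(u^j)\|_m\le C(2^{j(s-m)}+x_j)$.

Insert these bounds in \eqref{pre}. Take for $\zeta'$ the minimum of $t$, $\zeta$ and the first time at which $\max_{J\le j\le n}\|u^j\|_m\ge R'$, so that the left side is finite. Apply Gr\"onwall's inequality in $t$, and then let $R'\to\infty$ and $n\to\infty$.
\end{proof}

\subsection{Step 2: The local solution}
Fix $J,K,T\in\mathbb N$, and write $\tau=\tau^{J,K}$. By \eqref{dyadic}, $S_J(T)<\infty$ a.s. Lemma \ref{lem:sum}, applied with initial index $i\ge J$, gives
\begin{equation}\label{cauchy}
\sup_{n\ge i}\ \sup_{t\le T\wedge\tau_n}\|u^n-u^i\|_s^2\le C\sum_{j\ge i}\ \sup_{t\le T\wedge\tau_j}(x_j^2+y_j^2)\longrightarrow0\quad\text{a.s.\ as }i\to\infty .
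\end{equation}
In the same way, for every stopping time $\zeta\le T$,
\begin{equation}\label{close}
\sup_{n\ge J}\ \sup_{t\le\zeta\wedge\tau_n}\|u^n-u^J\|_s^2\le CS_J(\zeta).
\end{equation}

By \eqref{cauchy}, $u^j$ converges a.s.\ in $C([0,T\wedge\tau];\Dc_s)$ to a process $u$, and $\Lambda(u)\le K$ on this interval if $\tau>0$. On the same interval $B_{\eps_j}(u^j)\to B_0(u)$ uniformly in $\Dc_0$, and $Q_j\sigma(\hat u^j)\to\sigma(u)$ uniformly in $\Dc_s$. The stochastic integrals therefore converge in probability, and $u$ satisfies \eqref{sol} up to time $T\wedge\tau$.

\begin{lemma}\label{lem:exit}
Almost surely on $\{\tau<T\}$, we have $\sup_{j\ge J}\Lambda(u^j(\tau))\ge K$.
\end{lemma}
\begin{proof}
Suppose that the supremum is $K'<K$. By \eqref{unif} there is $\delta>0$ such that $\Lambda<K$ within distance $2\delta$ of the set $\{\Lambda\le K'\}$. Choose $i$ so that the left side of \eqref{cauchy} is at most $\delta^2$. None of $\Lambda(u^J),\dots,\Lambda(u^i)$ has reached $K$ by time $\tau$, so $\tau_i>\tau$. Choose $t_1\in(\tau,T\wedge\tau_i)$ such that $\|u^i(t)-u^i(\tau)\|_s\le\delta$ on $[\tau,t_1]$.

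Since $\tau<t_1$, there is a least $n$ with $\tau_n\le t_1$. Then $n>i$ and $\Lambda(u^n(\tau_n))\ge K$. But $\|u^n(\tau_n)-u^i(\tau)\|_s\le2\delta$, which is a contradiction.
\end{proof}

Since $Q_ju_0\to u_0$ in $\Dc_s$, the lemma shows that $\tau^{J,K}>0$ as soon as $K>\Lambda(u_0)$ and $J$ is large. Define
\[
\xi=\sup_{J,K}\tau^{J,K}.
\]
This is an a.s.\ positive stopping time. Almost surely $u^j\to u$ in $\Dc_s$, locally uniformly on $[0,\xi)$. The limit is adapted, lies in $C([0,\xi);\Oc_s)$, and solves the equation.

\subsection{Step 3: Maximality}
Fix $K$ and $T$, and take $\zeta=\xi\wedge T$. For $t<\xi$, (N1) and \eqref{interp} give
\[
\Theta_J(\sigma(u^J(t)))\le\Theta_J(\sigma(u(t)))+C\|\sigma(u^J(t))-\sigma(u(t))\|_s\longrightarrow0\quad\text{as }J\to\infty .
\]
By dominated convergence,
\begin{equation}\label{tozero}
\text{the right side of \eqref{dyadic} tends to $0$ as $J\to\infty$.}
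\end{equation}
So $S_J(\zeta)\to0$ a.s.\ along a subsequence, to which we now restrict $J$.

Consider the event $\{\xi<T,\ \Lambda(u_0)<K\}$. On it, $t_J=\tau^{J,K}$ satisfies $0<t_J\le\zeta<T$ for large $J$. By \eqref{close}, all the $u^j(t_J)$ with $j\ge J$ lie within $CS_J(\zeta)^{1/2}$ of their limit $u(t_J)$. Lemma \ref{lem:exit} and \eqref{unif} then give $\Lambda(u(t_J))\ge K-1$ for large $J$. Since $u$ is continuous on $[0,t_J]$, it follows that $\sup_{t<\xi}\Lambda(u(t))\ge K-1$. As $K$ and $T$ are arbitrary,
\begin{equation}\label{blowLambda}
\sup_{t<\xi}\Lambda(u(t))=\infty\quad\text{a.s.\ on }\{\xi<\infty\}.
\end{equation}
In both cases \eqref{blowLambda} implies \eqref{blowup}. With the times $\eta_n$ of Section \ref{sec:notion}, the pair $(u,\xi)$ is thus a maximal pathwise solution. Case I and Proposition \ref{prop:unique} prove (i).

By uniqueness, Case II produces the same solution. So \eqref{blowLambda} in Case II is the first assertion of (iii).

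For the second assertion let $\sigma=0$, so that (N3) holds. Suppose that $\xi<\infty$ and that $a=\p_xv/\p_zv$ satisfies $|a|\le A$ on $[0,\xi)$. The quantities $\bar u$ and $\|v\|_{L^\infty}$ are conserved. Since $\p_xu$ has zero vertical mean,
\[
|\p_xu|\le\int_0^1|\p_xv|\,dz\le A\int_0^1\p_zv\,dz\le2A\|v_0\|_{L^\infty}.
\]
The function $g=\log\p_zv\in C([0,\xi);H^{s-1})$ satisfies
\[
\p_tg+u\p_xg+w\p_zg=\p_xu-av,
\]
an identity also used in \cite{Ca}. The $L^q$ estimate with $q\to\infty$ shows that $g$ is bounded on $[0,\xi)$. Hence $\p_zv$, $1/\p_zv$ and $\p_xv=a\,\p_zv$ are bounded, which contradicts \eqref{blowLambda}. This proves (iii).

\subsection{Step 4: Continuous dependence}
We work in Case I. Replacing $u_{0,n}$ by $u_0$ on the $\Fc_0$-event $\{\|u_{0,n}-u_0\|_s>1\}$, whose probability tends to zero, we may assume that all the data are uniformly bounded. A subscript $n$ marks the objects built from $u_{0,n}$.

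Fix $K$ and keep $\zeta=\xi\wedge T$. For fixed $J$, Lemma \ref{lem:scheme} gives $u_n^J\to u^J$ in $C([0,T];\Dc_s)$ in probability. The right side of \eqref{dyadic} for $u_{0,n}$ therefore converges to the one for $u_0$. By \eqref{tozero},
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\Eb S_{J,n}(\zeta)=0 .
\]
Let $A_K=\{\xi>T,\ \sup_{[0,T]}\Lambda(u)\le K-1\}$. On this event $\zeta=T$, and $u^J\to u$ uniformly on $[0,T]$. By \eqref{close}, the quantity
\[
\rho_{J,n}=\sup_{j\ge J}\ \sup_{t\le T\wedge\tau_{j,n}}\|u_n^j-u\|_s
\]
satisfies $\lim_J\limsup_n\Pb(A_K\cap\{\rho_{J,n}>\delta\})=0$ for every $\delta>0$.

If $\delta$ is small, then on $A_K\cap\{\rho_{J,n}\le\delta\}$ property \eqref{unif} gives $\Lambda(u_n^j)<K$ on $[0,T\wedge\tau_{j,n}]$ for all $j\ge J$. Hence $\tau_{j,n}>T$ for all $j\geq J$. Letting $j\to\infty$ and using \eqref{blowup}, we get $\xi_n>T$ and $\sup_{[0,T]}\|u_n-u\|_s\le\delta$. The events $A_K$ increase to $\{\xi>T\}$, so (ii) follows. \qed

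\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $F_n$ be the set of $u_0\in\Oc$ that admit a solution on $[0,1/n]$ with $v\in L^\infty(0,1/n;H^1)$, $|v|\le n$ and $\p_zv\ge1/n$. By Baire's theorem it suffices to show that each $F_n$ is nowhere dense.

Dilation in $z$ and mollification show that smooth functions are dense in $\mathcal X$. Fix a smooth $\underline u_0\in\Oc$. Adding a small constant to its vorticity, we may assume that $\underline v_0(0,0)\ne0$. We will find an open set that is disjoint from $F_n$ and comes arbitrarily close to $\underline u_0$.

\subsection{Step 1: The perturbation}
Let $\underline u\in C([0,T_0];\Oc_6)$ be the solution given by Theorem \ref{thm:main}, and let $\varphi_t$ be the flow of $(\underline u,\underline w)$. The flow preserves the wall $z=0$ and preserves area. At the point $0=(0,0)$ its differential therefore has the form
\[
\nabla\varphi_t(0)=\begin{pmatrix}k(t)&q(t)\\0&1/k(t)\end{pmatrix},\qquad k(0)=1,\quad q(0)=0,\quad q'(0)=\underline v_0(0,0)\ne0 .
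\]
Fix $0<t_1<\min\{T_0,1/n\}$ with $q(t_1)\ne0$.

Let $\chi$ be smooth, supported in $\{|y|<1\}\subset\Rb^2$, and equal to $1$ for $|y|\le1/2$. Put $g(y)=y_1\chi(y)$ and $y^0=(0,2)$, and define
\[
f(y)=\frac AN\sum_{i=1}^N2^{-i}g\big(2^i(y-y^0)\big)\in C_c^\infty\big(\Rb\times(0,\infty)\big).
\]
The functions $\p_2g$ and $\nabla^2g$ are supported in $\{1/2\le|y|<1\}$, so their rescalings have disjoint supports. Hence
\[
\p_1f(y^0)=A,\qquad\|\p_2f\|_{L^\infty}\le C|A|N^{-1},\qquad\|f\|_{H^2}\le C|A|N^{-1/2}.
\]
Define
\[
\beta(t,y)=\p_z\underline v(t,\varphi_t(0))-q(t)\,\p_1f(y)+k(t)\,\p_2f(y),\qquad\mu(t)=\min_y\beta(t,y).
\]
Since $\p_2f(y^0)=0$, we can choose $A$ so that $\beta(t_1,y^0)<0$. We then take $N$ so large that $\|f\|_{H^2}+\|\p_2f\|_{L^\infty}$ is as small as we wish, and in particular $\mu(0)>0$. Fix $c_0>0$ smaller than $\mu(0)$, $1/(4n)$ and $\min_{[0,t_1]\times\overline\Db}\p_z\underline v$. Let $t_*\in(0,t_1)$ be the first time at which $\mu=c_0$. From now on constants may depend on all these choices, but not on the small parameter $\delta$.

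Let $\theta_0(x,z)=\delta f(x/\delta,z/\delta)$ and $\theta(t)=\theta_0\circ\varphi_t^{-1}$. Let $u^\theta\in H$ have mean zero and vorticity $\theta$, and set $u^\#=\underline u+u^\theta$. By scaling,
\[
\|u^\#(0)-\underline u_0\|_{\mathcal X}\le C\big(\|f\|_{H^2}+\|\p_2f\|_{L^\infty}\big)
\]
with an absolute constant $C$. So $u^\#(0)$ is as close to $\underline u_0$ as we wish, uniformly in $\delta$.

For $0\le t\le t_*$, the function $\theta$ is supported within distance $C\delta$ of the boundary point $\varphi_t(0)$, and $|\theta|\le C\delta$, $|\nabla\theta|\le C$. The chain rule gives, uniformly for $y$ in bounded subsets of the upper half plane,
\[
\p_zv^\#\big(t,\varphi_t(\delta y)\big)=\beta(t,y)+O(\delta).
\]
For small $\delta$ this has two consequences.
\begin{enumerate}
\item[(a)] On $[0,t_*]\times\Db$ we have $\p_zv^\#\ge c_0/2$. Hence $\Lambda_{\Lip}(u^\#)\le C$ on $[0,t_*]$.
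\item[(b)] At time $t_*$ we have $\p_zv^\#\le2c_0\le1/(2n)$ on a square in $\Db$ of side $c\delta$, with sides parallel to the axes.
\end{enumerate}

\subsection{Step 2: The error}
Both $\underline v$ and $\theta$ are transported by $(\underline u,\underline w)$. Therefore
\[
\p_tv^\#+u^\#\p_xv^\#+w^\#\p_zv^\#=F:=u^\theta\p_xv^\#+w^\theta\p_zv^\# .
\]
By \eqref{BS}, $|u^\theta|\le2\int_0^1|\theta|\,dz\le C\delta^2$, and
\[
w^\theta(x,z)=\int_0^1\Gamma(z,z')\,\p_x\theta(x,z')\,dz',\qquad\Gamma(z,z')=\min(z,z')\big(1-\max(z,z')\big).
\]
Now $0\le\Gamma\le z'$, and $z'\le C\delta$ on the support of $\theta$. Hence $|w^\theta|\le C\delta^2$; this is why the perturbation was placed at the wall. Both $u^\theta$ and $w^\theta$ vanish outside a vertical strip of width $C\delta$, so
\[
\|F(t)\|^2\le C\delta^5,\qquad0\le t\le t_* .
\]

\subsection{Step 3: Conclusion}
Let $u_0\in F_n$, with solution $u$. Then $v$ is Lipschitz in time with values in $L^1$, and the bounds $|v|\le n$ and $\p_zv\ge1/n$ hold at every time. Differentiate the regularized functional of Section \ref{sec:unique} and remove the regularization. By (a) and Lemma \ref{lem:entropy} with $\eps=0$,
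\[
\frac d{dt}\Hc(u,u^\#)=-L[\Tc v,\Tc^\#v^\#]+L[0,F]\le C\Hc+C\delta^5\quad\text{a.e.\ on }[0,t_*].
\]
Hence $\Hc(t_*)\le C(\Hc(0)+\delta^5)$.

On the other hand, $0\le\p_\lambda Z\le n$. By (a) and (b), at time $t_*$ we have $\p_\lambda Z^\#\ge2n$ for $x$ in an interval of length $c\delta$ and, for each such $x$, for $\lambda$ in an interval of length at least $c\,c_0\delta/2$. There $\p_\lambda h\le-n$. Consequently $\Hc(t_*)\ge c'\delta^4$, with $c'>0$ independent of $\delta$ and $u$.

Fix $\delta$ so small that these two bounds force $\Hc(0)\ge\delta^5$. Since $|h|\le1$, we have $\Hc(0)\le\bar U(0)^2+\|V(0)\|_{L^1}$. So a neighborhood of $u^\#(0)$ in $\mathcal X$ contains no point of $F_n$. Thus $F_n$ is nowhere dense. \qed

\section{Concluding Remarks}
Theorems \ref{thm:main} and \ref{thm:sharp} identify $s>2$ as the range of Sobolev exponents in which the hydrostatic Euler equations, with or without noise, can be solved within the Rayleigh class. For noise satisfying (N3), a solution keeps its regularity as long as its Lipschitz norm stays bounded and its profile stays uniformly convex. Without noise, it can break down only through the unbounded steepening of the level curves of the vorticity.

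Three questions are not settled here. First, Theorem \ref{thm:sharp} is proved for $\sigma=0$, and it does not exclude solutions that lose uniform convexity at once. Second, its proof uses that $\p_xv$ need not be bounded in $H^2$, so it says nothing about existence for vorticity in $H^2\cap C^1$. Third, we do not know whether pathwise uniqueness holds without a Lipschitz bound such as (N2) below the top regularity.

\end{document}
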